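\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newenvironment{formal}[1]{\refstepcounter{equation}\trivlist
 \item[\hskip\labelsep{\bf(\theequation)\ #1}]}{\hfill$\Diamond$\endtrivlist}
\newenvironment{formalsl}[1]{\refstepcounter{equation}\trivlist
 \item[\hskip\labelsep{\bf(\theequation)\ #1}]\slshape}{\endtrivlist}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb{F}}

\title{Rounds and Counting in Distributed Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the SET-LOCAL model a vertex of a network learns which messages its
neighbors have sent, but not how many of them sent each. The number of
rounds needed in this model to color a network of maximum degree $\Delta$
with $\Delta+1$ colors was known to lie between $\Omega(\Delta^{1/3})$ and
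$O(\Delta)$, apart from an iterated logarithm. We show that it is
$\Theta(\Delta)$. More generally, let the vertices count identical messages
up to a threshold $t$. We prove that reducing a coloring with $m\ge 2c$
colors to one with $c$ colors takes more than $\Delta^2/(4ct)$ rounds, even
on trees. We give algorithms attaining this bound, up to a constant factor
and an additive $O(\log^* m)$, for every $c$ between $\Delta+1$ and
$\Delta^2$ and every $t\le\min\{\Delta/\sqrt c,\Delta^{1/2-\epsilon}\}$.
For $\Delta+1$ colors the complexity is $\Theta(\Delta/t+\log^* m)$ whenever
$t\le\sqrt{\Delta/\log\Delta}$. The lower bound also gives exact values: to
remove up to about $\sqrt{\Delta/t}$ surplus colors, one color per round is
optimal.
\end{abstract}

\section{Introduction}\label{s.intro}

By a {\em network} we mean a finite graph of maximum degree at most $\Delta$
whose vertices carry {\em labels} from $[m]=\{1,\ldots,m\}$, adjacent
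vertices having different labels. Logarithms are to the base 2. Throughout,
$\Delta\ge2$ and $m>c\ge\Delta+1$.

In the color reduction problem the vertices communicate with their neighbors
in synchronous rounds, and must deterministically output a proper coloring
with $c$ colors. Linial~\cite{Linial} showed that $O(\log^* m)$ rounds
suffice for some $c=O(\Delta^2)$. Much subsequent work concerns the time
needed to go from there to $c=\Delta+1$. Szegedy and Vishwanathan~\cite{SV}
did it in $O(\Delta\log\Delta)$ rounds by repeating one-round reductions,
and argued heuristically that algorithms of this kind cannot do better.
Barenboim, Elkin and Goldenberg~\cite{BEG} found one that takes $O(\Delta)$
rounds. Sublinear bounds in the unrestricted LOCAL model begin with
Barenboim~\cite{Bar}. They include $\tilde O(\sqrt\Delta)$ in~\cite{FHK},
$O(\sqrt{\Delta\log\Delta})$ in~\cite{MT}, and $O(\sqrt\Delta)$
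in~\cite{FK}.

Hefetz, Kuhn, Maus and Steger~\cite{HKMS} studied the {\em SET-LOCAL} model,
in which every vertex broadcasts one message per round and receives only the
{\em set} of its neighbors' messages. The algorithms of~\cite{Linial,SV,BEG}
run in this model. It is proved in~\cite{HKMS} that $O(\Delta^{1+\eta})$
colors require $\Omega(\Delta^{(1-\eta)/3})$ rounds there, for
$0\le\eta<1$. For $\Delta+1$ colors this leaves a gap between $\Delta^{1/3}$
and $\Delta$. The preprints~\cite{LB26,CR26}, which treat the LOCAL model
itself, still quote $\Omega(\Delta^{1/3})$ as the known bound for SET-LOCAL.
Our purpose is to close this gap, and to measure how much has to be added to
the model before sublinear time becomes possible.

\paragraph{Counting Threshold.}
Let a vertex learn, for every message, the minimum of $t$ and the number of
neighbors that sent it. We call $t$ the {\em threshold}. The case $t=1$ is
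SET-LOCAL, and for $t\ge\Delta$ the whole multiset of messages is received.
These two extremes appear in the hierarchy of Hella et al.~\cite{Hella};
bounded counting is also a feature of the stone age model~\cite{EW}.
Messages and local computations are unrestricted. We write $T_t(m,c,\Delta)$
for the least number of rounds in which every network can be colored with $c$
colors. Section~\ref{s.views} makes this precise.

\paragraph{Lower Bound.}
Our principal result, in Section~\ref{s.lower}, is the inequality
\[
 c\cdot T_t(m,c,\Delta)\ \ge\ p\,\bigl(\Delta+1-t(p-1)\bigr)
 \qquad(1\le p\le m-c).
\]
For $m\ge2c$ it gives $T_t(m,c,\Delta)>\Delta^2/(4ct)$. In SET-LOCAL this
raises the exponent $(1-\eta)/3$ of~\cite{HKMS} to $1-\eta$, and shows that
the $(\Delta+1)$-coloring algorithm of~\cite{BEG} is optimal. In general, an
algorithm that finds $O(\Delta)$ colors in $r$ rounds has to count up to
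$\Omega(\Delta/r)$. For a single round and $t=1$ the inequality is the exact
bound of Maus~\cite{Maus}.

\paragraph{Blocking and Guards.}
We follow a clique of possible views from one round to the next, and charge
each color to at most one member of the clique. This idea is
from~\cite{HKMS}. There it is carried out in an auxiliary graph where the
neighbors may be chosen anew in each round, and the passage back to true
views causes a loss. We work with true views, where a neighbor once acquired
must be kept. The members of the clique serve one another as neighbors in all
rounds, so they are paid for only once. When a member is charged with a
color, one hidden copy of a neighbor becomes a {\em guard} that keeps this
color away permanently. Guards are obtained from a two-player game on an
edge, in the manner of Marks~\cite{Marks}; see~\cite{BCG} for such games in
distributed computing, and~\cite{Brandt} for the related method of round
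elimination.

\paragraph{Upper Bounds.}
Section~\ref{s.upper} shows that the dependence on all three of $\Delta$,
$c$ and $t$ is right, within the range stated in the abstract. For $t=1$ the
upper bound is that of~\cite{BEG,Maus}. For larger $t$ the ingredients are
from~\cite{Linial,Bar,BEG,MT,Maus}. They have to be arranged so that no step
counts beyond $t$. In particular, a vertex cannot in general tell in which of
several subgraphs it has few neighbors, so we let it take part in all of
them. Section~\ref{s.rel} collects the consequences.

\section{Views}\label{s.views}

For a multiset $A$, let $|A|$ be its size counted with multiplicities, and
let $[A]_t$ be the multiset obtained by lowering to $t$ every multiplicity
that exceeds $t$. Sums of multisets add multiplicities. What a vertex $v$ can
know after $k$ rounds is given by
\[
 V_0(v)=\mbox{the label of $v$},\qquad
 V_{k+1}(v)=\Bigl(V_k(v),\
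 \bigl[\,\{\!\{V_k(u): u\mbox{ a neighbor of }v\}\!\}\,\bigr]_t\Bigr).
\]

\begin{formal}{Definition}
An {\em $r$-round algorithm} is a function $f$ with values in $[c]$ such that
$f(V_r(u))\ne f(V_r(v))$ for every edge $uv$ of every network. The least $r$
for which there is one is $T_t(m,c,\Delta)$.
\end{formal}

Sending other messages gains nothing. Indeed, for every map $g$,
\begin{equation}\label{e.cap}
 [\,g([A]_t)\,]_t=[\,g(A)\,]_t ,
\end{equation}
because $\min\{t,\sum_i\min\{t,n_i\}\}=\min\{t,\sum_i n_i\}$. So by induction
the state of $v$ after $k$ rounds of any protocol with threshold $t$ is a
function of $V_k(v)$.

\begin{formal}{Remark}\label{r.test}
Suppose that every vertex broadcasts its state. Then $v$ learns the set of
its neighbors' states. By~(\ref{e.cap}) it can also decide, for any property
of states and any $\beta\le t$, whether fewer than $\beta$ neighbors have the
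property. These are the only operations our algorithms use.
\end{formal}

It will be convenient to build views without referring to a network.

\begin{formal}{Definition}\label{d.view}
A {\em $0$-view} is a label, and two $0$-views are {\em adjacent} if they are
different. A {\em $(k+1)$-view} is a pair $X=(x,A)$, where $x$ is a $k$-view
and $A$ is a multiset of $k$-views adjacent to $x$, with $A=[A]_t$ and
$|A|\le\Delta$. We write $X^-=x$ and $N(X)=A$, and call $X$ an {\em
extension} of $x$. For $k\ge1$ we require in addition that
\begin{equation}\label{e.cons}
 \bigl[\,\{\!\{y^-: y\in A\}\!\}\,\bigr]_t=N(x).
\end{equation}
Two $(k+1)$-views $X,Y$ are {\em adjacent} if $Y^-\in N(X)$ and
$X^-\in N(Y)$.
\end{formal}

If $X$ and $Y$ are adjacent then so are $X^-$ and $Y^-$. For a $k$-view $X$
and $j\le k$, let $X|_j$ be the $j$-view obtained by applying the operation
$X\mapsto X^-$ repeatedly.

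\begin{formalsl}{Lemma}\label{l.real}
For every two adjacent $r$-views $X,Y$ there are a network which is a tree,
and an edge $uv$ in it, with $V_r(u)=X$ and $V_r(v)=Y$.
\end{formalsl}

\begin{proof}
We grow a tree whose vertices are tagged with views. Start with an edge $uv$
tagged $X$ and $Y$, and regard each of $u,v$ as the parent of the other. We
maintain that if a vertex has a $k$-view $W$ as its tag, and its parent has
tag $W_0$, then $W_0|_k$ is adjacent to $W$. When $k\ge1$ this implies
$W_0|_{k-1}\in N(W)$. Remove one copy of $W_0|_{k-1}$ from $N(W)$, and give
the vertex one child for every remaining member, tagged with that member.
These tags are adjacent to $W^-$, as required. Vertices tagged with $0$-views
get no children.

Give a vertex tagged $W$ the label $W|_0$. Adjacent vertices get different
labels, and the degrees are at most $\Delta$. We claim that $V_j(w)=W|_j$
whenever $w$ is tagged with a $k$-view $W$ and $j\le k$. This is clear for
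$j=0$. Assume it for $j$, and let $j<k$. The values of $V_j$ at the neighbors
of $w$ then form the multiset $\{\!\{y|_j:y\in N(W)\}\!\}$. By repeated use
of~(\ref{e.cap}) and~(\ref{e.cons}), lowering its multiplicities to $t$ gives
$N(W|_{j+1})$. Hence $V_{j+1}(w)=W|_{j+1}$.
\end{proof}

\section{Lower Bound}\label{s.lower}

In this section we fix an $r$-round algorithm $f$. By Lemma~\ref{l.real} it
gives different colors to adjacent $r$-views.

\subsection{Blocking}

Think of the two ends of an edge as players who reveal their views one round
at a time. One of them tries to keep the other from receiving the color $a$.

\begin{formal}{Definition}\label{d.block}
Let $x,y$ be adjacent $k$-views, $k\le r$, and let $a\in[c]$. We define by
downward induction on $k$ when $y$ {\em blocks $a$ at $x$}.
\begin{itemize}
\item For $k=r$ this means that $f(x)\ne a$.
\item For $k<r$ it means that for every extension $X$ of $x$ with
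$y\in N(X)$, there is an extension $Y$ of $y$ that is adjacent to $X$ and
blocks $a$ at $X$.
\end{itemize}
A view $x$ is {\em covered} if every color is blocked at $x$ by some view
adjacent to $x$.
\end{formal}

No $r$-view $x$ is covered, since the color $f(x)$ is not blocked at it.

\begin{formalsl}{Blocking Lemma}\label{l.block}
Let $x,y$ be adjacent $k$-views, $k\le r$. For every color $a$, either $y$
blocks $a$ at $x$, or $x$ blocks $a$ at $y$.
\end{formalsl}

\begin{proof}
For $k=r$ this holds because $f(x)\ne f(y)$. Let $k<r$, assume the lemma for
$k+1$, and suppose that both alternatives fail. Then $x$ has an extension $X$
with $y\in N(X)$ at which $a$ is blocked by no adjacent extension of $y$.
Likewise, $y$ has an extension $Y$ with $x\in N(Y)$ at which $a$ is blocked
by no adjacent extension of $x$. The views $X$ and $Y$ are adjacent, and
neither blocks $a$ at the other. This contradicts the assumption.
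\end{proof}

Consequently, among pairwise adjacent views there is, for each color, at most
one at which none of the others blocks that color.

\subsection{Guards}

\begin{formalsl}{Counting Theorem}\label{t.count}
If there is an $r$-round algorithm with threshold $t$ that reduces $m$ colors
to $c$ colors, then for every integer $p$ with $1\le p\le m-c$,
\[
 rc\ \ge\ p\,\bigl(\Delta+1-t(p-1)\bigr).
\]
This is true even if the algorithm is required to work only on trees.
\end{formalsl}

\begin{proof}
Put $s=\Delta-t(p-1)$, and suppose that $rc<p(s+1)$. Then $s\ge0$. We will
construct a covered $r$-view, which is impossible.

The $m$ labels are pairwise adjacent. By the Blocking Lemma, each color fails
to be blocked at no more than one of them. So at least $m-c\ge p$ labels are
covered. If $r=0$ we are done, so let $r\ge1$.

\medskip\noindent(The invariant.)
At each stage $k=0,\ldots,r-1$ we have pairwise adjacent $k$-views
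$x_1,\ldots,x_p$. For each index $i$ we also have a multiset $G_i$ of at most
$s$ {\em guards}. A guard of $i$ is a $k$-view adjacent to $x_i$; it is
{\em assigned} one color, and blocks that color at $x_i$. Every index is
either {\em alive} or {\em dead}. At the end of the stage the following will
hold.
\begin{itemize}
\item[(a)] For every $i$, the pair
\[
 X_i=\Bigl(x_i,\ \bigl[\,G_i+\textstyle\sum_{j\ne i}t\cdot\{x_j\}\,\bigr]_t\Bigr)
\]
is a $(k+1)$-view.
\item[(b)] If $i$ is alive, then every color is either blocked at $x_i$ by
some $x_j$, $j\ne i$, or assigned to a guard of $i$.
\end{itemize}
The multiset in (a) consists of views adjacent to $x_i$, and has size at most
$s+t(p-1)=\Delta$. So for (a) only condition~(\ref{e.cons}) will need
checking.

To establish (b), we let every living index {\em request} all colors for
which (b) fails. By the Blocking Lemma, each color is requested by at most
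one index in a stage. An index receives a new guard for each of its requests,
unless this would give it more than $s$ guards. In that case it receives
none, and is dead from then on. A dead index keeps its old guards and remains
among the $x_j$, but makes no further requests.

\medskip\noindent(Stage $0$.)
Choose for $x_1,\ldots,x_p$ distinct covered labels. All indices start alive
and without guards. Since $x_i$ is covered, a request of $i$ for the color
$a$ can be met by a label that blocks $a$ at $x_i$.
Condition~(\ref{e.cons}) does not apply to $1$-views.

\medskip\noindent(From stage $k$ to stage $k+1$.)
The new views are $X_1,\ldots,X_p$. They are pairwise adjacent, because
$x_j\in N(X_i)$ for $j\ne i$. Every guard of $i$ belongs to $N(X_i)$. By
Definition~\ref{d.block} it has an extension that is adjacent to $X_i$ and
blocks its assigned color at $X_i$. Replace each guard by such an extension,
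keeping the assignment.

Suppose that a living index $i$ now requests $a$. Then no guard of $i$ is
assigned $a$. So by (b) at stage $k$, some $x_j$ blocks $a$ at $x_i$. As
$x_j\in N(X_i)$, there is an extension $Y$ of $x_j$ that is adjacent to $X_i$
and blocks $a$ at $X_i$. We use $Y$ as the new guard. Thus (b) holds at stage
$k+1$.

It remains to check~(\ref{e.cons}). Take the new guards and the extended old
guards of $i$, together with $t$ copies of each $X_j$, $j\ne i$, and apply
$y\mapsto y^-$ to all of them. We get the old multiset
$G_i+\sum_{j\ne i}t\cdot\{x_j\}$, and for each new guard one further copy of
some $x_j$, $j\ne i$. That view already has multiplicity at least $t$. Hence
lowering the multiplicities to $t$ gives exactly $N(X_i)$, and
by~(\ref{e.cap}) this proves (a).

\medskip\noindent(The count.)
In the $r$ stages there are at most $rc<p(s+1)$ requests. A dead index has
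made at least $s+1$ of them. So some index $i$ is alive at the end of stage
$r-1$. By (b), every color is blocked at $x_i$ by a member of $N(X_i)$. By
Definition~\ref{d.block}, every color is then blocked at the $r$-view $X_i$.
So $X_i$ is covered.
\end{proof}

\begin{formalsl}{Corollary}\label{c.main}
If $m\ge c+\lceil(\Delta+1)/(2t)\rceil$, in particular if $m\ge2c$, then
\[
 T_t(m,c,\Delta)>\frac{(\Delta+1)^2}{4ct}.
\]
\end{formalsl}

\begin{proof}
Take $p=\lceil(\Delta+1)/(2t)\rceil$. Then $t(p-1)<(\Delta+1)/2$.
\end{proof}

\begin{formalsl}{Corollary}\label{c.exact}
If $p\ge1$ and $t\,p(p-1)\le\Delta$, then
$T_t(\Delta+1+p,\Delta+1,\Delta)=p$.
\end{formalsl}

\begin{proof}
($\le$) In each round, the vertices with the largest remaining label take a
color in $[\Delta+1]$ that none of their neighbors has.

($\ge$) Theorem~\ref{t.count} gives $r\ge p-t\,p(p-1)/(\Delta+1)>p-1$.
\end{proof}

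\begin{formal}{Remark}
The model of~\cite{HKMS} also lets the vertices know the size of the network.
This does not affect the bounds: only finitely many trees are used in
Lemma~\ref{l.real} for a given $r$, and they can be padded to a common size
with isolated vertices.
\end{formal}

\section{Upper Bounds}\label{s.upper}

\subsection{Labels and classes}

The two lemmas of this subsection apply to properly labeled graphs of
arbitrary degree. A vertex may {\em quit}, after which its neighbors ignore
it, but vertices of small degree never do.

\begin{formalsl}{Lemma}\label{l.linial}
There is a constant integer $K_0$ such that for every $d\ge1$ the following
can be done in $O(\log^* m)$ rounds with threshold $1$, starting from $m$
labels. No vertex of degree at most $d$ quits, and the vertices that do not
quit are properly relabeled with at most $K_0d^2$ labels.
\end{formalsl}

\begin{proof}
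This is Linial's algorithm~\cite{Linial}. It reaches $O(d^2)$ labels in
$O(\log^* m)$ steps. In each step the current labels index a fixed family of
sets, none of which is covered by $d$ others, and a vertex takes as its new
label an element of its own set lying in no neighbor's set. We only add that
a vertex which finds no such element quits.
\end{proof}

Put $K=K_0+8$. If $q>K\sqrt d$ is a prime, then $q^4-1\ge K_0d^2$. So we can
associate with $K_0d^2$ labels distinct nonzero polynomials over $\F_q$ of
degree at most $4$ with constant term $0$. We write $R_v$ for the polynomial
of the label of $v$. If $u,v$ are adjacent then $R_v$ and $R_v-R_u$ are both
nonconstant, so each of them takes any given value at most four times.

The next lemma is the arbdefective coloring of~\cite{BEG,Maus}.

\begin{formalsl}{Lemma}\label{l.class}
Let $1\le\beta\le\min\{t,\sqrt d\}$ be an integer, let $q>Kd/\beta$ be a
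prime, and let the graph be properly labeled with at most $K_0d^2$ labels. In
$q$ rounds with threshold $t$ we can make every vertex either quit or join
one of $q$ classes, in such a way that no vertex of degree at most $d$ quits,
and every vertex in a class has fewer than $\beta$ seniors. Here a {\em
senior} of $v$ is a neighbor that joined the same class no later than $v$
did.
\end{formalsl}

\begin{proof}
The rounds are indexed by $i\in\F_q$. In round $i$ a vertex announces its
class if it has one, and $R_v(i)$ otherwise. A vertex $v$ without a class
joins the class $R_v(i)$ if fewer than $\beta$ neighbors announce that value.
By Remark~\ref{r.test} it can test this. All its seniors announce the value
in that round, so there are fewer than $\beta$ of them. A vertex that has no
class at the end quits.

A neighbor $u$ announces $R_v(i)$ in at most four rounds while it has no
class, and in at most four rounds afterwards. So a vertex of degree at most
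$d$ fails in at most $8d/\beta<q$ rounds.
\end{proof}

Of two adjacent vertices in the same class, at least one is a senior of the
other. A class is therefore properly colored as soon as each vertex differs
from its seniors.

\subsection{Few colors}

We need the two-round list coloring of Maus and Tonoyan~\cite{MT}. We include
its proof to show that it uses no counting.

\begin{formalsl}{Lemma}\label{l.list}
There is an integer $\tau=O(\log\Delta)$ with the following property. Let a
graph be properly labeled with at most $K_0\Delta^2$ labels. Suppose that
every vertex has fewer than $\beta\le\sqrt\Delta$ designated neighbors,
called seniors, which it can recognize from their states, and has a list of
at least $4e\beta^2\tau$ colors from $[\Delta+1]$. In two rounds with
threshold $1$, every vertex can choose from its list a color different from
those chosen by its seniors.
\end{formalsl}

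\begin{proof}
Call the pair consisting of a label and a list a {\em type}. There are at
most $Z=K_0\Delta^22^{\Delta+1}$ types. Put $\sigma=\lceil2\log Z\rceil+1$,
and let $\tau$ be the least integer with $4^\tau\ge2e\Delta\sigma$. For every
type $z$, choose a family $F_z$ of $\beta\sigma$ subsets of its list, each of
size $\beta\tau$, uniformly and independently. Say that a set {\em clashes}
with $F_z$ if it has at least $\tau$ elements in common with some member of
$F_z$.

A random subset of size $\beta\tau$ of a list of size $\ell\ge4e\beta^2\tau$
has at least $\tau$ elements in a given set of size $\beta\tau$ with
probability at most
\[
 \binom{\beta\tau}{\tau}\Bigl(\frac{\beta\tau}{\ell}\Bigr)^{\tau}
 \le\Bigl(\frac{e\beta^2\tau}{\ell}\Bigr)^{\tau}\le4^{-\tau}.
\]
So for $z\ne z'$, the probability that at least $\sigma$ members of $F_z$
clash with $F_{z'}$ is at most
\[
 \binom{\beta\sigma}{\sigma}\bigl(\beta\sigma4^{-\tau}\bigr)^{\sigma}
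 \le\bigl(e\beta^2\sigma4^{-\tau}\bigr)^{\sigma}\le2^{-\sigma}<Z^{-2}.
\]
Fix families for which this happens for no pair of distinct types.

In the first round a vertex learns the types of its seniors, all different
from its own. They exclude fewer than $\beta\sigma$ members of its family, so
it can choose a member that clashes with none of their families. In the
second round it learns the sets chosen by its seniors. Together these contain
fewer than $\beta\tau$ elements of its own set, and it takes one of the
others.
\end{proof}

\begin{formalsl}{Theorem}\label{t.few}
$T_t(m,\Delta+1,\Delta)=O\bigl(\Delta/t+\sqrt{\Delta\log\Delta}+\log^* m\bigr)$.
\end{formalsl}

\begin{proof}
We use the degree-halving scheme of~\cite{Bar,FHK,MT}, with list sizes in
place of degrees, since a vertex cannot measure the latter. The {\em list} of
an uncolored vertex consists of the colors in $[\Delta+1]$ that none of its
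neighbors has received. Its size exceeds the number of uncolored neighbors.

At the start of a phase with parameter $d$, the uncolored vertices induce a
graph of maximum degree at most $d$. Initially $d=\Delta$. Relabel this graph
with $K_0d^2$ labels by Lemma~\ref{l.linial}. Put
\[
 \beta=\max\Bigl\{1,\ \bigl\lfloor\min\{t,\sqrt{d/(8e\tau)}\}\bigr\rfloor\Bigr\},
\]
and apply Lemma~\ref{l.class} with a prime $q=O(d/\beta)$. No vertex quits.

Now treat the classes one after another. When its class is treated, a vertex
is colored if its current list has more than $d/2$ elements. If $\beta=1$
there are no seniors, and any color from the list will do. If $\beta\ge2$
then $d/2\ge4e\beta^2\tau$, and Lemma~\ref{l.list} applies to these vertices.
Each class takes $O(1)$ rounds, and the partial coloring stays proper.

A vertex left uncolored has at most $d/2-1$ uncolored neighbors. So we can
continue with $\lfloor d/2\rfloor$ in place of $d$, and after the phase with
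$d=1$ every vertex is colored.

Apart from relabeling, a phase takes $O(d/\beta)=O(d/t+\sqrt{d\tau})$ rounds.
These terms sum to $O(\Delta/t+\sqrt{\Delta\log\Delta})$. The first
relabeling takes $O(\log^* m)$ rounds, and the others take
$O(\log\Delta\,\log^*\Delta)$ rounds in all.
\end{proof}

\subsection{Many colors}

With a larger palette we can work on many subgraphs at the same time.

\begin{formalsl}{Theorem}\label{t.many}
Fix $\epsilon>0$. If $\Delta+1\le c\le\Delta^2$ and
$t\le\min\{\Delta/\sqrt c,\ \Delta^{1/2-\epsilon}\}$, then
\[
 T_t(m,c,\Delta)=O\Bigl(\frac{\Delta^2}{ct}+\log^* m\Bigr),
\]
where the implied constant depends only on $\epsilon$.
\end{formalsl}

\begin{proof}
Put $h=\lceil1/\epsilon\rceil$ and $K_1=8K^2(h+1)^2$. If $c<K_1\Delta$, or if
$\Delta$ is bounded in terms of $\epsilon$, the assertion follows from
Theorem~\ref{t.few}. So assume that $c\ge K_1\Delta$ and that $\Delta$ is
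large. Let $d=(h+1)t^2$, and choose primes $Q$ and $q$ with
\[
 \Delta/t^2\le Q\le2\Delta/t^2,\qquad Kd/t<q\le2Kd/t .
\]
Then $Qq^2\le K_1\Delta$. So $b=\lfloor c/(Qq^2)\rfloor$ is positive, and
$b\ge c/(2K_1\Delta)$.

\medskip\noindent(Groups.)
Reduce the number of labels to $K_0\Delta^2$ by Lemma~\ref{l.linial}. As
$Q\ge\Delta^{2\epsilon}$, we have $Q^{h+1}\ge K_0\Delta^2$. So we can
associate with the labels distinct polynomials over $\F_Q$ of degree at most
$h$. Let $P_v$ be that of $v$. A {\em group} is a pair $(i,z)\in\F_Q^2$, and
$i$ is its {\em lane}. The vertex $v$ belongs to the group $(i,P_v(i))$ in
every lane $i$. Adjacent vertices share at most $h$ groups.

In the subgraphs induced by all the groups, run in parallel
Lemma~\ref{l.linial} with parameter $d$, and then Lemma~\ref{l.class} with
$\beta=t$ and the prime $q$. A vertex may quit in some groups and stay in
others. In each group where it stays it has a class, fewer than $t$ seniors,
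and a polynomial $R_v$ over $\F_q$.

\medskip\noindent(Palettes.)
Give each lane $b$ palettes, each a copy of $\F_q^2$, all of them disjoint.
This uses $Qbq^2\le c$ colors. Regard $z$ as an integer with $0\le z<Q$. The
group $(i,z)$ uses palette number $z\bmod b$ of lane $i$, during period
number $\lfloor z/b\rfloor$. Thus no two groups use the same palette in the
same period.

A period consists of $q$ steps, one for each class. In a step, the uncolored
vertices of that class act as follows in each current group; this is the
method of~\cite{Bar}. For a vertex $v$, the $q$ curves
\[
 \{(x,R_v(x)+y):x\in\F_q\},\qquad y\in\F_q,
\]
partition the palette. The vertex announces a curve on which lie the fewest
colors already held by its neighbors. Then it looks on this curve for a color
that no neighbor holds, and that lies on no curve announced by a senior. If
it finds such colors in one or more lanes, it takes one of them for good, and
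announces it.

Two adjacent vertices that take colors from one palette in the same step are
in the same group and class. One of them is then a senior of the other, and
their colors differ. So the coloring stays proper.

\medskip\noindent(Every vertex is colored.)
Fix $v$, and consider the completed run. Charge a neighbor $u$ to the lane
$i$ if $u$ shares the group of $v$ in that lane, or if $u$ has received a
color from a palette of that lane. Every neighbor is charged to at most $h+1$
lanes. So some lane $i$ has at most $(h+1)\Delta/Q\le d$ neighbors charged to
it.

In its group of lane $i$, the vertex $v$ has degree at most $d$, and does not
quit. Suppose that it is still uncolored when its class in this group is
treated. Its neighbors hold at most $d$ colors of the palette, so at most
$d/q<t$ of them lie on its announced curve. The curve of each senior meets
this curve in at most four points. Altogether fewer than $5t<q$ points are
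excluded, and $v$ is colored.

\medskip\noindent(Time.)
Relabeling takes $O(\log^* m)$ rounds. Forming the classes, and each period,
take $O(q)=O(t)$ rounds. Since $t^2\le\Delta^2/c$, the number of periods is
$\lceil Q/b\rceil=O(\Delta^2/(ct^2))$.
\end{proof}

\section{Relations Between the Bounds}\label{s.rel}

Corollary~\ref{c.main} and Theorem~\ref{t.many} together say that
\[
 \frac{\Delta^2}{4ct}\ <\ T_t(m,c,\Delta)\ =\
 O\Bigl(\frac{\Delta^2}{ct}+\log^* m\Bigr)
\]
for $m\ge2c$, $\Delta+1\le c\le\Delta^2$ and
$t\le\min\{\Delta/\sqrt c,\Delta^{1/2-\epsilon}\}$. The value $t=1$ lies in
this range for every such $c$.

The additive term cannot be dropped. Linial's lower bound for
cycles~\cite{Linial} holds in the LOCAL model, and gives
$T_t(m,c,\Delta)\ge\frac12(\log^* m-\log^* c)-O(1)$. For $c=\Delta+1$ and
$t\le\sqrt{\Delta/\log\Delta}$, the term $\log^* c$ is $O(\Delta/t)$.
Combining this with Corollary~\ref{c.main} and Theorem~\ref{t.few}, we obtain
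the following.

\begin{formalsl}{Theorem}\label{t.final}
For $m\ge2\Delta+2$ and $1\le t\le\sqrt{\Delta/\log\Delta}$,
\[
 T_t(m,\Delta+1,\Delta)=\Theta(\Delta/t+\log^* m).
\]
In particular, $(\Delta+1)$-coloring in the SET-LOCAL model has complexity
$\Theta(\Delta+\log^* m)$.
\end{formalsl}

Thus, starting from polynomially many labels, receiving sets costs
$\Theta(\Delta)$ rounds, whereas receiving multisets costs only
$O(\sqrt{\Delta\log\Delta})$.

\begin{formal}{Remark}
The lower bound holds for every $t$, but we do not claim that it is tight
beyond the ranges above. It says nothing of interest when $t\ge\Delta$, and
it is not a lower bound for the LOCAL model with unique identifiers. The
proof depends on the fact that a neighbor seen $t$ times may stand for more
than $t$ neighbors, one of which can later become a guard.
\end{formal}

\end{document}
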